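\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{S^n}
\newcommand{\W}{\mathcal W}
\newcommand{\Wb}{\overline{\mathcal W}}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sn}{sn}

\title{Sharp entropy formulae for the linear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J35; Secondary 53C21}
\keywords{Entropy formula, heat equation, logarithmic Sobolev inequality, isoperimetric inequality}

\begin{document}

\begin{abstract}
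We attach an entropy formula for the linear heat equation to each decreasing radial solution on a space form. The Gaussian gives Ni's formula. The heat kernel of the sphere gives an entropy which is non-increasing when $\Ric\ge n-1$ and constant along the spherical heat kernel. This yields a family of sharp inequalities of logarithmic Sobolev type, with rigidity, and an exact formula for the deficit in Bishop's inequality. The heat flow of a ball gives an entropy whose total dissipation is the isoperimetric deficit. We obtain in this way heat flow proofs, with exact remainder, of the isoperimetric inequalities of L\'evy--Gromov and Brendle.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a connected Riemannian manifold of dimension $n\ge2$, and consider the heat equation
\begin{equation}\label{heat}
(\p_t-\Delta)u=0.
\end{equation}
Motivated by Perelman \cite{P}, Ni \cite{N1} wrote a positive solution of mass one on a closed manifold as $u=(4\pi\tau)^{-n/2}e^{-f}$, with $d\tau/dt=1$, and proved that
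\begin{equation}\label{Ni}
\frac{d}{dt}\int_M(\tau|\nabla f|^2+f-n)u\,dv=-2\tau\int_M\Big(\Big|\nabla^2f-\frac{g}{2\tau}\Big|^2+\Ric(\nabla f,\nabla f)\Big)u\,dv.
\end{equation}
This entropy is constant along the Euclidean heat kernel. On a complete manifold with $\Ric\ge0$, the entropy of the heat kernel decreases from $0$ to the logarithm of the asymptotic volume ratio \cite{N2}.

Formula \eqref{Ni} has been extended to nonzero Ricci lower bounds by Li and Xu \cite{LX}, to weighted manifolds by X.-D. Li and S. Li \cite{Li,LL}, and to $RCD(0,N)$ spaces by Kuwada and Li \cite{KL}. The extensions to nonzero lower bounds are not sharp on the sphere. They dissipate a term $|\nabla^2f-\lambda(t)g|^2$, which on a closed manifold can vanish only if $f$ is constant. For the elliptic counterpart of \eqref{Ni}, Colding's monotonicity for the Green function \cite{C}, a version which is sharp on the sphere was found recently by Manea \cite{M}. Wang and Wu \cite{WW} extend it to weighted manifolds and observe that the known parabolic formulae provide no spherical normalization.

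In this paper we show that \eqref{Ni} is one member of a family of formulae. The family contains a member which is sharp on the sphere, and under Ni's own hypothesis $\Ric\ge0$ it contains members which detect the sharp isoperimetric inequality.

Fix $k\in\R$. On the simply connected space form of curvature $k$, let $r$ be the distance from a point, and let $\vp_k(r)=\int_0^r\sn_k$. Thus $\vp_0=r^2/2$ and $\vp_1=1-\cos r$. With
\[
\sigma(\vp)=2\vp-k\vp^2,\qquad c(\vp)=1-k\vp,
\]
we have $|\nabla\vp_k|^2=\sigma(\vp_k)$ and $\nabla^2\vp_k=c(\vp_k)g$. For functions of $(\vp,t)$, a prime denotes $\p_\vp$ and a dot denotes $\p_t$ at fixed $\vp$. A \emph{profile} is a smooth function $h(\vp,t)$ such that
\begin{equation}\label{prof}
\dot h=\sigma h''+nch',\qquad \omega:=-h'>0.
\end{equation}
Its domain is an open set $\{\vp\in I_t\}$, where $t$ runs over an interval and each $I_t$ is an interval. The equation says that the \emph{model solution} $h(\vp_k(r),t)$ solves \eqref{heat} on the space form. It is essential that $I_t$ is allowed to be larger than the range of $\vp_k$. We call $h$ \emph{admissible} if $(\log\omega)''\le0$. Let $\Psi(\vp,t)$ solve
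\begin{equation}\label{Psi}
\Psi'=-c\omega,\qquad \dot\Psi=(n-2)k\Psi+c\dot h-k\sigma\omega.
\end{equation}
Such a $\Psi$ exists and is unique up to a multiple of $e^{(n-2)kt}$. If $k=0$ we take $\Psi=h$.

Given a function $u$ on $M$ with values in $h(I_t,t)$, define a function $\vp$ on $M$ by
\[
u=h(\vp,t).
\]
We evaluate $\omega,\sigma,c,\Psi$ at $(\vp,t)$ and put
\begin{align}
\E&=\tfrac12\omega\big(|\nabla\vp|^2+\sigma\big)-(n-1)\Psi,\qquad \W_h(u,t)=e^{-(n-2)kt}\int_M\E\,dv,\label{W}\\
\Q&=\omega\Big(|\nabla^2\vp-cg|^2+\big(\Ric-(n-1)kg\big)(\nabla\vp,\nabla\vp)-\tfrac12(\log\omega)''\big(|\nabla\vp|^2-\sigma\big)^2\Big).\label{Q}
\end{align}
Note that $\Q\equiv0$ for the model solution.

\begin{theorem}\label{T1}
Let $h$ be a profile, and let $u=h(\vp,t)$ solve \eqref{heat} on $M$. Then
\begin{equation}\label{local}
\big(\p_t-\Delta-(n-2)k\big)\E=2\Delta\Psi-\Q.
\end{equation}
If $M$ is closed, then
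\begin{equation}\label{main}
\frac{d}{dt}\W_h(u,t)=-e^{-(n-2)kt}\int_M\Q\,dv.
\end{equation}
In particular, $\W_h$ is non-increasing if $\Ric\ge(n-1)kg$ and $h$ is admissible.
\end{theorem}

For $k=0$ and $h=(4\pi\tau)^{-n/2}e^{-\vp/2\tau}$ we have $\vp=2\tau f$, $\omega=u/2\tau$ and $(\log\omega)''=0$. Then $\E=(\tau|\nabla f|^2+f-n+1)u$, and \eqref{main} is exactly \eqref{Ni}. We shall use three other model solutions, defined for $t>0$:
\begin{enumerate}
\item[(a)] $k=1$, the heat kernel of $\Sn$ multiplied by $|\Sn|$;
\item[(b)] $k=1$, the heat flow of the indicator of a ball $B_R\subset\Sn$, where $0<R<\pi$;
\item[(c)] $k=0$, the heat flow of the indicator of a ball $B_R\subset\R^n$.
\end{enumerate}

\begin{theorem}\label{T2}
Each of these solutions is the restriction of an entire function $h(\cdot,t)$ of $\vp$. Let $I_t$ be the maximal interval containing the range of $\vp_k$ on which $-h'>0$. On these intervals $h$ is a profile with $(\log\omega)''<0$. Moreover, $h(I_t,t)$ contains $(0,\infty)$ in case {\rm(a)}, and contains $(0,1)$ in cases {\rm(b)} and {\rm(c)}.
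\end{theorem}

So in case (a) the monotonicity applies to every positive solution on a closed manifold with $\Ric\ge(n-1)g$. For such a manifold let $V$ be its volume and $d\mu=dv/V$. We normalize the entropy by
\[
\Wb_h(u,t)=\frac{\W_h(u,t)}{V}-\frac{\W_h(\text{model solution},t)}{|\Sn|}.
\]
The second term is a constant, by Theorem \ref{T1}. The following is the spherical counterpart of Ni's rigidity theorem \cite[Theorem 0.3]{N1} and of the limit formula of \cite{N2}.

\begin{theorem}\label{T3}
Let $M$ be closed with $\Ric\ge(n-1)g$, let $H$ be its heat kernel, and let $h$ be the profile {\rm(a)}.
\begin{enumerate}
\item[(i)] For every $\tau>0$ and every smooth $u>0$ with $\int_Mu\,d\mu=1$, we have $\Wb_h(u,\tau)\ge0$. Equality holds if and only if $M$ is the unit sphere and $u=VH(x,\cdot,\tau)$ for some $x$.
\item[(ii)] For $u=VH(x,\cdot,t)$, the entropy $\Wb_h$ decreases from $\log(|\Sn|/V)$ at $t=0$ to $0$ at $t=\infty$. Hence
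\[
\log\frac{|\Sn|}{V}=\int_0^\infty e^{-(n-2)t}\int_M\Q\,d\mu\,dt.
\]
\end{enumerate}
\end{theorem}

The profiles (b) and (c) measure the isoperimetric deficit in the same way. The \emph{asymptotic volume ratio} of a complete manifold with $\Ric\ge0$ is $\theta=\lim_{r\to\infty}V_x(r)/|B_r|$, where $V_x(r)$ is the volume of the ball of radius $r$ about $x$ and $B_r\subset\R^n$.

\begin{theorem}\label{T4}
Let $A\subset M$ be a bounded open set with smooth nonempty boundary, and let $u=e^{t\Delta}1_A$.
\begin{enumerate}
\item[(i)] Suppose that $M$ is closed and $\Ric\ge(n-1)g$. Use the profile {\rm(b)} with $|B_R|/|\Sn|=|A|/V$. Then
\[
\sin R\,\Big(\frac{|\p A|}{V}-\frac{|\p B_R|}{|\Sn|}\Big)=\int_0^\infty e^{-(n-2)t}\int_M\Q\,d\mu\,dt\ \ge0.
\]
\item[(ii)] Suppose that $M$ is complete, $\Ric\ge0$ and $\theta>0$. Use the profile {\rm(c)} with $\theta|B_R|=|A|$. Then
\[
R\,\big(|\p A|-\theta|\p B_R|\big)=\int_0^\infty\int_M\Q\,dv\,dt\ \ge0.
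\]
\end{enumerate}
\end{theorem}

The two inequalities are known: they are the theorems of L\'evy--Gromov \cite{G} and of Brendle \cite{Br}. What is new is the identities, and the proof by a monotone quantity. Bakry and Ledoux \cite{BL} gave a semigroup proof of the dimension-free, Gaussian, version of the L\'evy--Gromov inequality. We know of no earlier proof of the sharp finite-dimensional comparison by the linear heat flow. Composing $u$ with the inverse of a model solution is the device behind Colding's function $b$ \cite{C}, and behind the remainder found by Carlen and Kerce \cite{CK} in the Gaussian setting. That remainder was used for stability by Mossel and Neeman \cite{MN} and by Bouyrie \cite{Bo}. Ours gives the following.

\begin{corollary}\label{C1}
In Theorem \ref{T4}{\rm(i)}, put $v=|A|/V$ and $\delta=|\p A|/V-|\p B_R|/|\Sn|$. There are $\delta_0,C>0$, depending only on $n$ and $v$, such that if $\delta\le\delta_0$, then the first nonzero eigenvalue of $M$ satisfies
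\[
\lambda_1\le n+C\delta.
\]
\end{corollary}

Round spheres of radius slightly less than one show that the linear order is optimal. The deficit is known to control $\pi-\operatorname{diam}M$ with a power loss \cite{BBG,CMM}, and a reverse Poincar\'e inequality appears in the Gaussian setting in \cite{MO}. We have not found the linear estimate in the literature.

\section{Proof of Theorem \ref{T1}}

We have $\sigma'=2c$ and $c'=-k$. From \eqref{prof},
\begin{equation}\label{om}
\dot h=-\sigma\omega'-nc\omega,\qquad \dot\omega=\sigma\omega''+(n+2)c\omega'-nk\omega.
\end{equation}
It follows that $(c\dot h-k\sigma\omega)'=(n-2)kc\omega-c\dot\omega$. Hence the form $e^{-(n-2)kt}\big(-c\omega\,d\vp+(c\dot h-k\sigma\omega)\,dt\big)$ is closed. The domain of $h$ is simply connected, so this form has a primitive $e^{-(n-2)kt}\Psi$, and $\Psi$ solves \eqref{Psi}.

Introduce the two defects
\[
D=\Delta\vp-nc,\qquad G=|\nabla\vp|^2-\sigma.
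\]
Since $u_t=\dot h-\omega\vp_t$ and $\Delta u=-\omega\Delta\vp-\omega'|\nabla\vp|^2$, the heat equation becomes
\begin{equation}\label{phit}
\omega\vp_t=\omega D+\omega'G.
\end{equation}
The following functions of $(\vp,t)$ occur in both lemmas below:
\begin{align*}
\alpha&=\tfrac12\sigma\omega''+\big(\tfrac n2+1\big)c\omega'-(n-1)k\omega,\\
\beta&=\sigma^2\omega''+(2n+1)c\sigma\omega'+(n-1)(nc^2-k\sigma)\omega.
\end{align*}

\begin{lemma}\label{L11}
If $u$ solves \eqref{heat}, then
\[
\p_t\E-(n-2)k\E=\dv(\omega\vp_t\nabla\vp)-\omega D^2-\tfrac32\omega'DG-\frac{\omega'^2}{2\omega}G^2+\alpha G+\beta.
\]
\end{lemma}

\begin{proof}
The terms of $\p_t\E$ which involve $\vp_t$ are
\[
\omega\langle\nabla\vp,\nabla\vp_t\rangle+\big(\tfrac12\omega'(|\nabla\vp|^2+\sigma)+nc\omega\big)\vp_t=\dv(\omega\vp_t\nabla\vp)-\big(\omega D+\tfrac12\omega'G\big)\vp_t.
\]
By \eqref{phit}, the last product gives the three quadratic terms. By \eqref{Psi}, the remaining terms of $\p_t\E-(n-2)k\E$ are
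\[
\tfrac12\big(\dot\omega-(n-2)k\omega\big)(G+2\sigma)-(n-1)(c\dot h-k\sigma\omega).
\]
By \eqref{om}, $\frac12(\dot\omega-(n-2)k\omega)=\alpha$, and the whole expression equals $\alpha G+\beta$.
\end{proof}

Let $\Gamma_2(\vp)=\frac12\Delta|\nabla\vp|^2-\langle\nabla\vp,\nabla\Delta\vp\rangle$, and put
\begin{equation}\label{Bdef}
\mathcal B=\Gamma_2(\vp)-2c\Delta\vp+nc^2-(n-1)k|\nabla\vp|^2.
\end{equation}
By Bochner's formula, $\mathcal B=|\nabla^2\vp-cg|^2+(\Ric-(n-1)kg)(\nabla\vp,\nabla\vp)$.

\begin{lemma}\label{L12}
Let $\xi=\sigma\omega'+(n-1)c\omega$ and $Z=\omega\big(\frac12\nabla G-D\nabla\vp\big)+\big(\xi-\frac12\omega'G\big)\nabla\vp$. Then
\[
\dv Z=\omega\mathcal B-\omega D^2-\tfrac32\omega'DG-\tfrac12\omega''G^2+\alpha G+\beta.
\]
\end{lemma}

\begin{proof}
We have
\[
\tfrac12\Delta G=\Gamma_2(\vp)+\langle\nabla\vp,\nabla\Delta\vp\rangle-c\Delta\vp+k|\nabla\vp|^2,\qquad \nabla D=\nabla\Delta\vp+nk\nabla\vp.
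\]
Hence $\dv(\frac12\nabla G-D\nabla\vp)=\mathcal B-D^2-(n-1)cD$. Writing $\Delta\vp=D+nc$ and $|\nabla\vp|^2=G+\sigma$, we get
\begin{align*}
\dv\big(\omega(\tfrac12\nabla G-D\nabla\vp)\big)&=\omega\mathcal B-\omega D^2-\omega'DG+\tfrac12\omega'\langle\nabla G,\nabla\vp\rangle-\xi D,\\
\dv\big(-\tfrac12\omega'G\nabla\vp\big)&=-\tfrac12\omega'\langle\nabla G,\nabla\vp\rangle-\tfrac12\omega'DG-\tfrac12\omega''G^2-\tfrac12(nc\omega'+\sigma\omega'')G,\\
\dv(\xi\nabla\vp)&=\xi D+\xi'G+\sigma\xi'+nc\xi.
\end{align*}
Here $\xi'=\sigma\omega''+(n+1)c\omega'-(n-1)k\omega$. Therefore $\xi'-\frac12(nc\omega'+\sigma\omega'')=\alpha$ and $\sigma\xi'+nc\xi=\beta$. Adding the three lines proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The two lemmas give
\[
\p_t\E-(n-2)k\E=\dv Y-\omega\mathcal B+\tfrac12\Big(\omega''-\frac{\omega'^2}{\omega}\Big)G^2=\dv Y-\Q,
\]
where $Y=\omega\vp_t\nabla\vp+Z$. Note that $\E+2\Psi=\frac12\omega G+\sigma\omega-(n-3)\Psi$ and $(\sigma\omega-(n-3)\Psi)'=\xi$. So \eqref{phit} gives
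\begin{equation}\label{Y}
Y=\tfrac12\omega\nabla G+\big(\tfrac12\omega'G+\xi\big)\nabla\vp=\nabla(\E+2\Psi).
\end{equation}
This proves \eqref{local}, and integration gives \eqref{main}.
\end{proof}

\noindent\textbf{Remarks.} 1. If $k=0$, then $\Delta\Psi=\Delta u=(\p_t-\Delta)(\tau\Delta u)$. Hence $(\p_t-\Delta)(\E-u-2\tau\Delta u)=-\Q$. For the Gaussian profile this is the pointwise identity of \cite[\S1]{N1}.

2. Suppose that $M$ is compact with boundary and $u$ satisfies the Neumann condition. Then \eqref{Y} gives $\langle Y,\nu\rangle=-\omega\,II(\nabla\vp,\nabla\vp)$, so the monotonicity persists when $\p M$ is convex.

3. The lemmas use only the product and chain rules. They remain true for a weighted Laplacian and its weighted divergence, with $n$ replaced throughout by any real $N>1$ and $\mathcal B$ defined by \eqref{Bdef}. The condition $CD((N-1)k,N)$ gives $\mathcal B\ge D^2/N$. So the monotonicity in Theorem \ref{T1} also holds under that condition.

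\section{Admissible profiles}

In this section we prove Theorem \ref{T2}. Whenever $k=1$, we use the variable $z=1-\vp$ and write $h(z,t)$. Then
\[
c=z,\qquad\sigma=1-z^2,\qquad\omega=h_z,\qquad\Psi_z=z\omega,
\]
and the model solution is $h(\cos r,t)$. Let $\LL_d=(1-z^2)\p_z^2-dz\p_z$, which is the radial Laplacian of $S^d$. Then $h_t=\LL_nh$ and $\omega_t=(\LL_{n+2}-n)\omega$.

For $|z|>1$ these equations are backward parabolic, so the maximum principle is not available there. We follow the zeros instead. The idea that real zeros repel under the backward heat flow is familiar from the study of the de Bruijn--Newman constant \cite{CSV}.

\begin{lemma}\label{L21}
Let $q_0$ be a real polynomial of degree at least two. Suppose that $\p_zq_0$ is positive on $[-1,1]$ and has only real simple zeros. Then $q=e^{t\LL_n}q_0$ has the same properties for all $t>0$. Let $z_+(t)$ be the smallest zero of $q_z$ above $1$, and $z_-(t)$ the largest zero below $-1$. Whenever they exist,
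\[
q(z_+(t),t)\ge q_0(1),\qquad q(z_-(t),t)\le q_0(-1).
\]
\end{lemma}

\begin{proof}
The operator $\LL_n$ is triangular in the basis of monomials. So the degree of $p=q_z$ does not change, and its zeros depend continuously on $t$. The maximum principle on $S^{n+2}$ shows that $p>0$ on $[-1,1]$. As long as the zeros $z_i$ are real and simple,
\[
\frac{dz_i}{dt}=-\frac{p_t}{p_z}(z_i)=2(z_i^2-1)\sum_{j\ne i}\frac1{z_i-z_j}+(n+2)z_i.
\]
Suppose that this first fails at time $T$. Then some zeros $z_1,\dots,z_l$, with $l\ge2$, converge as $t\uparrow T$ to a point $z_*$ with $|z_*|>1$, while the others stay away from $z_*$. Let $\bar z$ be their mean and $\Theta=\sum_{i\le l}(z_i-\bar z)^2$. As $t\uparrow T$,
\[
\frac{d\Theta}{dt}=4\sum_{i<j\le l}\frac{(z_i-\bar z)(z_i^2-1)-(z_j-\bar z)(z_j^2-1)}{z_i-z_j}+o(1)\longrightarrow2l(l-1)(z_*^2-1)>0.
\]
This is impossible, because $\Theta>0$ before $T$ and $\Theta\to0$.

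Finally, $\frac d{dt}q(z_\pm(t),t)=(1-z_\pm^2)p_z(z_\pm,t)$. This is positive at $z_+$ and negative at $z_-$. Since $q_0$ is increasing between $z_-(0)$ and $z_+(0)$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Cases {\rm(a)} and {\rm(b)}.} We approximate the initial datum by polynomials $q_m$. In case (a) take the multiple of $(1+z)^m$ with average one on $\Sn$. In case (b) take
\[
q_m(z)=C_m\int_{-1}^z(1+y)^{a_m}(1-y)^{b_m}\,dy,\qquad q_m(1)=1,
\]
with integers $a_m,b_m\to\infty$ such that $(a_m-b_m)/(a_m+b_m)\to\cos R$. Now move the zeros of $\p_zq_m$ slightly, so that they become simple and lie outside $[-1,1]$. We keep $q_m(-1)=0$ and change $q_m$ by at most $1/m$ on $[-1,1]$. Then Lemma \ref{L21} applies to $q_m$. The functions $q_m(\cos r)$ are bounded in $L^1(\Sn)$ and converge weakly to the initial datum. Also $q_m(1)$ tends to $\infty$ in case (a) and to $1$ in case (b).

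Let $P_\ell$ be the zonal harmonic of degree $\ell$ with $P_\ell(1)=1$. Let $d_\ell$ be the multiplicity of the corresponding eigenvalue; it grows polynomially in $\ell$. Then
\begin{equation}\label{series}
e^{t\LL_n}q_m=\sum_\ell d_\ell\,\hat q_m(\ell)\,e^{-\ell(\ell+n-1)t}P_\ell(z).
\end{equation}
The coefficients $\hat q_m(\ell)$ are uniformly bounded and converge as $m\to\infty$. Laplace's formula expresses $P_\ell(z)$ as an average of $(z+i\sqrt{1-z^2}\cos\psi)^\ell$, so $|P_\ell(z)|\le(1+2|z|)^\ell$ on $\mathbb C$. Thus \eqref{series} converges, locally uniformly on $\mathbb C\times(0,\infty)$, to a function $h$ which extends the model solution. The same bounds show that $h(\cdot,t)$ is entire of order zero.

The function $\omega=h_z$ is not constant in $z$, since the initial datum is not affine in $z$. It is nonnegative on $[-1,1]$, hence positive there by the strong maximum principle on $S^{n+2}$. By Hurwitz's theorem its zeros $z_j$ are real. By Hadamard's theorem,
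\[
\omega(z,t)=\omega(0,t)\prod_j\Big(1-\frac z{z_j}\Big),\qquad(\log\omega)_{zz}=-\sum_j\frac1{(z-z_j)^2}<0.
\]

Write $I_t=(z_-,z_+)$ in the variable $z$. If $z_+=\infty$, then all zeros are negative, so $\omega$ is increasing on $I_t$ and $h\to\infty$ as $z\to\infty$. If $z_+<\infty$, then by Hurwitz's theorem it is the limit of the corresponding zeros for $q_m$. Lemma \ref{L21} then gives $h(z_+,t)\ge\lim q_m(1)$. In case (a) this is impossible, and in case (b) it says that $h(z_+,t)\ge1$. In the same way, either $z_-=-\infty$ and $h\to-\infty$ as $z\to-\infty$, or $h(z_-,t)\le0$. This proves the assertion about the range.

\emph{Case {\rm(c)}.} The gradient of the model solution is an integral of the Gaussian over $\p B_R$. Evaluating it gives
\begin{equation}\label{bessel}
\omega=\frac1{2t}\Big(\frac{R^2}{4t}\Big)^{n/2}e^{-(2\vp+R^2)/4t}\,J\Big(\frac{R^2\vp}{8t^2}\Big),\qquad J(x)=\sum_{m\ge0}\frac{x^m}{m!\,\Gamma(m+\frac n2+1)}.
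\end{equation}
So $h=\int_\vp^\infty\omega$ is entire, and the equation in \eqref{prof} extends by analyticity. The function $J$ has order $\frac12$. Its zeros are negative and simple, as they correspond to the positive zeros of the Bessel function $J_{n/2}$. Hence the zeros of $\omega$ are $-\kappa_jt^2$, with $0<\kappa_1<\kappa_2<\cdots$. On $I_t=(-\kappa_1t^2,\infty)$ we have
\begin{equation}\label{logder}
(\log\omega)'=-\frac1{2t}+\sum_j\frac1{\vp+\kappa_jt^2},
\end{equation}
and therefore $(\log\omega)''<0$. The value $h(-\kappa_1t^2,t)$ has derivative $2\kappa_1t^2\omega'(-\kappa_1t^2,t)>0$ with respect to $t$. It also exceeds $h(0,t)$, which tends to $1$ as $t\to0$. So it is greater than $1$. Since $h\to0$ as $\vp\to\infty$, the range contains $(0,1)$.
\end{proof}

We record two consequences. Let $\Omega_t(y)$ be the value of $\omega$ at the point where $h(\cdot,t)=y$. Its derivative is $-(\log\omega)'$, which increases with $\vp$ and so decreases with $y$. Thus, in all three cases,
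\begin{equation}\label{concave}
\Omega_t\text{ is positive and concave, and hence }\Omega_t(y)/y\text{ is non-increasing for }y>0.
\end{equation}
In case (c), \eqref{logder} gives $(\log\omega)'>-1/2t$, and therefore
\begin{equation}\label{hazard}
\omega\le h/2t.
\end{equation}

\section{Entropy and volume under positive Ricci curvature}

We use two standard estimates on complete manifolds with $\Ric\ge0$. The first is the bound of Li and Yau \cite{LY},
\begin{equation}\label{LY}
H(x,y,t)\le C(n)\,V_x(\sqrt t)^{-1}e^{-d^2(x,y)/5t}.
\end{equation}
The second is due to Hamilton \cite{H}, and to Kotschwar \cite{K} in the noncompact case. If $0<u\le K$ solves \eqref{heat} for $t>0$, then
\begin{equation}\label{Ham}
t|\nabla u|^2\le u^2\log(K/u).
\end{equation}
Unless stated otherwise, constants $C$ may depend on $M$, $A$ and $h$, but not on $t$.

In this section $M$ is closed and $\Ric\ge(n-1)g$. Adding a function of $t$ to $\Psi$ does not change $\Wb_h$. So in computing $\Wb_h$ we may use any primitive of $z\omega$.

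\begin{lemma}\label{L31}
Let $h$ be the profile {\rm(a)} or {\rm(b)}. Let $u$ solve \eqref{heat}, with values in $(0,\infty)$ or $(0,1)$ respectively, and with the same average $\bar h$ as the model solution. Then $\Wb_h(u,t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By the limit of \eqref{series}, $h=\bar h+be^{-nt}z+O(e^{-2(n+1)t})$ in $C^1$ on bounded sets of $z$. Here $b>0$, because the initial datum is increasing in $z$. Lichnerowicz's bound $\lambda_1\ge n$ gives $u-\bar h=O(e^{-nt})$ in $C^1(M)$. Hence the function $z$ on $M$ and its gradient stay bounded, and $\omega=O(e^{-nt})$. Taking $\Psi=\int_0^zy\omega\,dy$, we get $\E=O(e^{-nt})$, both on $M$ and on $\Sn$.
\end{proof}

The next lemma shows that values of $z$ outside $[-1,1]$ are negligible for small time.

\begin{lemma}\label{L32}
In cases {\rm(a)} and {\rm(b)}, both the supremum and the integral of $(1+z^2)\omega(z,t)$ over $I_t\cap\{z\le-1\}$ tend to $0$ as $t\to0$. In case {\rm(b)} the same holds over $I_t\cap\{z\ge1\}$.
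\end{lemma}

\begin{proof}
The initial datum is constant near the south pole. By interior estimates, $\omega(-1,t)=h_t(-1,t)/n\to0$. On the other hand, for small $t$,
\[
\max_{[-1,1]}\omega\ge\tfrac12\big(h(1,t)-h(-1,t)\big)\ge\tfrac14.
\]
Concavity of $\log\omega$ then gives $(\log\omega)_z(-1,t)\ge1$ for small $t$. So $\omega(z,t)\le\omega(-1,t)e^{z+1}$ on $I_t\cap\{z\le-1\}$. In case (b) the same argument applies at the north pole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Solve \eqref{heat} with datum $u$ at time $\tau$. Theorems \ref{T1} and \ref{T2} and Lemma \ref{L31} give
\[
\Wb_h(u,\tau)=\int_\tau^\infty e^{-(n-2)t}\int_M\Q\,d\mu\,dt\ge0.
\]
Suppose that equality holds. Since $(\log\omega)''<0$, we have $\nabla^2z=-zg$ and $|\nabla z|^2=1-z^2$ for $t>\tau$. No constant satisfies both equations. By Obata's theorem \cite{O}, $M$ is the unit sphere and $z=\cos d(x,\cdot)$ for some $x$. By \eqref{phit}, $z$ does not depend on $t$. Letting $t\downarrow\tau$ identifies $u$. The converse is immediate from the definition of $\Wb_h$.

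(ii) It remains to compute the limit as $t\to0$. Put $\theta=V/|\Sn|$. By Bishop's theorem, $\theta\le1$. If $\theta=1$, then $M$ is the unit sphere and $\Wb_h\equiv0$. So assume that $\theta<1$.

Put $\gamma_t=|\Sn|(4\pi t)^{-n/2}$ and $d=d(x,\cdot)$. We use the standard short time asymptotics of the heat kernels of $M$ and $\Sn$ and of their derivatives. They give $h(1,t)\sim\gamma_t$, $\omega(1,t)\sim\gamma_t/2t$ and $\sup u\sim\theta\gamma_t$. In particular, $z<1$ on $M$ for small $t$. Where $z\ge-1$, write $z=\cos r$.

Let $s=d/\sqrt t$. Uniformly for bounded $s$, we have $u/\gamma_t=\theta e^{-s^2/4}+o(1)$, and hence
\[
\frac{r^2}{4t}=\frac{s^2}4-\log\theta+o(1),\qquad\frac{2t\omega}u=1+o(1),\qquad\frac{t|\nabla u|^2}{u^2}=\frac{s^2}4+o(1).
\]
Since $\omega|\nabla z|^2=|\nabla u|^2/\omega$ and $\sigma=\sin^2r$, it follows that
\begin{equation}\label{bulk}
\tfrac12\omega\big(|\nabla z|^2+\sigma\big)=\Big(\frac{s^2}2-\log\theta+o(1)\Big)u.
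\end{equation}

To control large $s$, put $\Lambda=1+|\log(t^{n/2}u)|$. By \eqref{concave},
\[
\omega/u\ge\omega(1,t)/h(1,t)\ge1/Ct.
\]
By \eqref{Ham} applied from time $t/2$, $t|\nabla u|^2\le Cu^2\Lambda$. So $\omega|\nabla z|^2\le Cu\Lambda$. Where $z=\cos r$, the model solution takes the value $u$ at radius $r$. Applying \eqref{LY} and \eqref{Ham} on $\Sn$ gives $r^2\le Ct\Lambda$ and $t|\p_rh|^2\le Cu^2\Lambda$. So $\sigma\omega=\sin r\,|\p_rh|\le Cu\Lambda$ there. Where $z<-1$, $\sigma\omega\to0$ uniformly by Lemma \ref{L32}. Finally, \eqref{LY} gives $u\Lambda\le Ct^{-n/2}e^{-d^2/6t}$. Therefore we may integrate \eqref{bulk} and obtain
\[
\int_M\tfrac12\omega\big(|\nabla z|^2+\sigma\big)\,d\mu\longrightarrow n-\log\theta.
\]
For the model solution, the corresponding average is that of $\langle\nabla z,\nabla h\rangle$. It equals the average of $nzh$, and so tends to $n$.

Now take $\Psi=\int_{-1}^zy\omega\,dy$, so that
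\[
\Psi-h=-h(-1,t)-\int_{-1}^z(1-y)\omega\,dy.
\]
For $|z|\le1$ and $0<\varepsilon<1$, this is at most $\varepsilon h+3h(1-\varepsilon,t)$ in absolute value, and $h(1-\varepsilon,t)\to0$. For $z<-1$ it tends to $0$ uniformly, by Lemma \ref{L32}. So the averages of $\Psi$ on $M$ and on $\Sn$ both tend to $1$. Hence $\Wb_h\to-\log\theta$.
\end{proof}

\section{Entropy and the isoperimetric deficit}

In this section $u=e^{t\Delta}1_A$, and we are in one of the two situations of Theorem \ref{T4}. By the strong maximum principle $0<u<1$, so $\vp$ is defined. Let $\rho$ be the signed distance to $\p A$, positive in $A$, and let $u_*=\min(u,1-u)$. By \eqref{LY} and volume comparison,
\begin{equation}\label{tail}
u_*\le Ce^{-\rho^2/Ct}.
\end{equation}

\begin{lemma}\label{L41}
As $t\to0$, $\displaystyle\int_M\tfrac12\omega\big(|\nabla\vp|^2+\sigma\big)\,dv\to\sn_k(R)\,|\p A|$.
\end{lemma}

\begin{proof}
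Put $S=\sn_k(R)$ and $s=\rho/\sqrt{2t}$, and let $\Phi$ be the standard normal distribution function. Under the rescaling $g/t$ at a point of $\p A$, the pair $(M,A)$ converges smoothly to $\R^n$ and a half-space. Hence, uniformly on $\{|s|\le L\}$,
\[
u=\Phi(s)+o(1),\qquad\sqrt{2t}\,|\nabla u|=\Phi'(s)+o(1).
\]
The same holds for the model solution, whose gradient has length $\sn_k(r)\,\omega$. So on $\{|s|\le L\}$ we have $\vp=\vp_k(r)$ with $r=R+O(\sqrt t)$, and
\[
\sigma\to S^2,\qquad\sqrt{2t}\,S\omega=\Phi'(s)+o(1),\qquad|\nabla\vp|=|\nabla u|/\omega\to S.
\]
This strip therefore contributes $S|\p A|\int_{-L}^L\Phi'+o(1)$.

We now bound the rest, for small $t$. Put $\Lambda=\log(1/u_*)\ge\log2$. Applying \eqref{Ham} to $u$ and to $1-u$ gives $t|\nabla u|^2\le u_*^2\Lambda$. The asymptotics above give $\Omega_t(\frac12)\ge1/C\sqrt t$, so $\omega\ge u_*/C\sqrt t$ by concavity. Hence
\[
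\omega|\nabla\vp|^2\le Ct^{-1/2}u_*\Lambda.
\]
Where $\vp=\vp_k(r)$ for some $r$, we apply \eqref{tail} and \eqref{Ham} to the model solution. They give $r\le R+C\sqrt{t\Lambda}$ and
\[
0\le\sigma\omega=\sn_k(r)\,|\p_rh|\le Ct^{-1/2}u_*\Lambda.
\]
On the set where $\vp$ lies outside the range of $\vp_k$, the integral of $|\sigma|\omega$ tends to $0$. For $k=1$ this follows from Lemma \ref{L32}. For $k=0$ we have $|\sigma|\le2\kappa_1t^2$ on that set, and we use \eqref{hazard}.

Finally, $u_*\Lambda\le Ce^{-\rho^2/Ct}$, and the set $\{|\rho|\le a\}$ has volume at most $C(a+a^n)$. So the integral of $t^{-1/2}u_*\Lambda$ over $\{|s|>L\}$ tends to $0$ as $L\to\infty$, uniformly for $t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}{\rm(i)}]
Let $z_0=\cos R$, and take $\Psi=z_0h+\int_{z_0}^z(y-z_0)\omega\,dy$. On $[-1,1]$ the measure $\omega\,dy$ has mass at most one and concentrates at $z_0$ as $t\to0$. Together with Lemma \ref{L32}, this shows that $\Psi-z_0h\to0$ uniformly on $I_t$. Since $u$ and the model solution have the same average, the $\Psi$ terms in $\Wb_h$ cancel in the limit. Applying Lemma \ref{L41} to $A$ and to $B_R$, we obtain
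\[
\lim_{t\to0}\Wb_h(u,t)=\sin R\,\Big(\frac{|\p A|}V-\frac{|\p B_R|}{|\Sn|}\Big).
\]
Now integrate \eqref{main} and use Lemma \ref{L31}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}{\rm(ii)}]
Here $\Psi=u$ and $\int_Mu\,dv=|A|$. By Lemma \ref{L41},
\[
\W_h\to R|\p A|-(n-1)|A|\qquad\text{as }t\to0.
\]
Also $n|A|=R\theta|\p B_R|$. So it suffices to justify \eqref{main} on $M$, and to show that $\W_h\to|A|$ as $t\to\infty$.

\emph{Step 1: integration by parts.} Fix $0<t_1<t_2$. On $M\times[t_1,t_2]$, \eqref{tail} shows that $u$ tends to $0$ at infinity, so $\sup u<1$. Put $\Lambda=1+|\log u|$. By \eqref{bessel}--\eqref{hazard} and \eqref{Ham},
\[
u/C\le\omega\le Cu,\qquad|\omega'|\le C\omega,\qquad|\vp|+|\nabla\vp|^2\le C\Lambda.
\]
Since $\frac12\nabla G=(\nabla^2\vp-g)\nabla\vp$, formula \eqref{Y} gives $|Y|\le\Q+Cu\Lambda^2$, and more precisely
\[
|Y|\le C\sqrt{\Q\,u\Lambda}+Cu\Lambda^2,\qquad|\E|\le Cu\Lambda.
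\]
By \eqref{tail} and volume comparison, $\int_Mu\Lambda^2\,dv$ is bounded on $[t_1,t_2]$.

Let $0\le\eta\le1$ be a compactly supported cutoff, equal to $1$ on a ball of radius $L$, with $|\nabla\eta|\le1/L$. Multiply $\p_t\E=\dv Y-\Q$ by $\eta^2$ and integrate over $M\times[t_1,t_2]$. The term $\iint\langle\nabla\eta^2,Y\rangle$ is at most $\frac CL\big(1+\iint\eta^2\Q\big)$ in absolute value. Letting $L\to\infty$ shows first that $\iint\Q<\infty$, and then that
\[
\W_h(u,t_1)-\W_h(u,t_2)=\int_{t_1}^{t_2}\int_M\Q\,dv\,dt.
\]

\emph{Step 2: the limit of $\int\sigma\omega$.} The sharp heat kernel bounds of Li, Tam and Wang \cite{LTW} give the following, for fixed $x$ and $\varepsilon>0$. As $t\to\infty$,
\[
(4\pi t)^{n/2}e^{d^2(x,y)/4t}H(x,y,t)\to1/\theta\quad\text{uniformly for }\varepsilon\sqrt t\le d(x,y)\le\sqrt t/\varepsilon.
\]
Let $d$ be the distance from a fixed point. Integrating over $x\in A$, with \eqref{LY} as a dominating bound, we get
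\[
(4\pi t)^{n/2}u=|B_R|e^{-d^2/4t}+o(1)
\]
uniformly on the annulus $\varepsilon\sqrt t\le d\le\sqrt t/\varepsilon$. On the other hand, \eqref{bessel} gives, locally uniformly in $y\in\R$,
\begin{equation}\label{gauss}
(4\pi t)^{n/2}h(ty,t)\to|B_R|e^{-y/2},\qquad\frac{2t\,\omega(ty,t)}{h(ty,t)}\to1.
\end{equation}
Hence $\vp/t=d^2/2t+o(1)$ and $\sigma\omega=(d^2/2t+o(1))u$ on the annulus.

For large $t$, \eqref{LY} and $\theta>0$ give $u\le Ct^{-n/2}e^{-d^2/6t}$ on all of $M$. By \eqref{gauss} and \eqref{concave}, it follows that
\begin{equation}\label{low}
\vp\ge-Ct,\qquad\omega\ge u/Ct.
\end{equation}
Also $h\le Ct^{-n/2}e^{-\vp/4t}$ for $\vp\ge0$ and $t\ge1$. Therefore $|\vp|\le Ct\big(1+|\log(t^{n/2}u)|\big)$. With \eqref{hazard}, this gives $|\sigma\omega|\le Ct^{-n/2}e^{-d^2/7t}$. So the complement of the annulus is negligible as $\varepsilon\to0$. By the definition of $\theta$,
\[
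\lim_{t\to\infty}\int_M\sigma\omega\,dv=|B_R|\lim_{t\to\infty}\int_M\frac{d^2}{2t}\,\frac{e^{-d^2/4t}}{(4\pi t)^{n/2}}\,dv=n\theta|B_R|=n|A|.
\]

\emph{Step 3: the gradient term.} By Step 2, $\W_h$ is bounded below. So $\int_1^\infty\int_M\Q\,dv\,dt<\infty$, and there are $t_j\to\infty$ with $t_j\int_M\Q\,dv\to0$. Since $\omega D^2\le n\Q$, \eqref{low} gives $\int_MuD^2\,dv\to0$ along $t_j$. At these times $u\Delta\vp$, $u|\nabla\vp|$ and $\omega|\nabla\vp|^2$ are integrable, so we may integrate by parts:
\[
\int_M\omega|\nabla\vp|^2\,dv=\int_Mu\Delta\vp\,dv=n|A|+\int_MuD\,dv\longrightarrow n|A|.
\]
Thus $\W_h\to n|A|-(n-1)|A|=|A|$ along $t_j$. By monotonicity this is the limit as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In this proof, constants depend only on $n$ and $v$. Since $\operatorname{diam}M\le\pi$, the Harnack inequality of \cite{LY} gives $H\ge1/CV$ for $1\le t\le2$. So $1/C\le u\le1-1/C$ at these times. By Theorem \ref{T2}, $(z,t)$ stays in a compact subset of the domain of $h$ which depends only on $n$ and $v$. On this subset $\omega$ and $-(\log\omega)''$ are at least $1/C$. By Theorem \ref{T4}(i), there is $t\in[1,2]$ at which
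\[
\int_M\mathcal B\,d\mu+\int_M\big(|\nabla z|^2+z^2-1\big)^2\,d\mu\le C\delta.
\]
Let $a_i$ be the coefficients of $z$ in an orthonormal eigenbasis of $L^2(\mu)$, with eigenvalues $0=\lambda_0<n\le\lambda_1\le\cdots$. Integrating \eqref{Bdef} by parts, we find
\[
\sum_{i\ge0}(\lambda_i-1)(\lambda_i-n)a_i^2\le C\delta,\qquad\sum_{i\ge0}(\lambda_i+1)a_i^2\ge1-C\sqrt\delta.
\]
Every term of the first sum is nonnegative, so $a_0^2\le C\delta$. For small $\delta$ it follows that $\sum_{i\ge1}(\lambda_i+1)a_i^2\ge\frac12$. For $i\ge1$ we have
\[
(\lambda_i-1)(\lambda_i-n)\ge\frac{n-1}{n+1}(\lambda_1-n)(\lambda_i+1).
\]
The estimate follows.
\end{proof}

\noindent\textbf{Concluding remarks.} 1) The identities of Theorem \ref{T1} hold for $k<0$, but the hyperbolic heat kernel is not admissible. Indeed, an integrable log-concave $\omega$ decays exponentially in $\vp=\cosh r-1$, whereas the heat kernel decays only like a Gaussian in $r$. We do not obtain a monotone entropy which is constant along the hyperbolic heat kernel, and we do not know whether one of this local type exists.

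2) For $k=0$, the term $2\Delta\Psi$ in \eqref{local} can be absorbed into the heat operator, as in Remark 1 of \S1. This is the source of Ni's differential Harnack inequality \cite[Theorem 0.2]{N1}. Is there a pointwise inequality under $\Ric\ge(n-1)g$ which is an equality for the spherical heat kernel?

3) In view of Remark 3 of \S1 and of \cite{KL}, it is natural to ask for Theorems \ref{T3} and \ref{T4} on $RCD$ spaces, where spherical suspensions and cones should be the equality cases.

\end{document}
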